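\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\fs}{-}
\newcommand{\bs}{\pmb{\sigma}}
\newcommand{\bt}{\pmb{\tau}}
\newcommand{\bo}{\pmb{\omega}}
\newcommand{\QN}{\mathcal{Q}_N}

\title{A Short Proof of the Dynamical Phase Diagram\\ of the REM under independent spin-flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the energy of the Random Energy Model (REM) accumulated by a simple random walk on the hypercube. Manai and Warzel computed the large $N$ limit of its quenched cumulant generating function through an analysis of the eigenfunctions of the Quantum Random Energy Model. We give an elementary proof of their theorem. The upper bound, which is the difficult half, follows from conjugating the tilted generator with one explicit function and applying Jensen's inequality in time. The argument is deterministic up to a union bound, and reduces the dynamical problem to the static one with an error $\mathcal{O}(N^{-1/4})$.
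\end{abstract}

\section{Introduction}

The Random Energy Model (REM) \cite{Der80,Bov06} is a standard testing ground for the dynamics of glasses. Besides typical trajectories and their ageing \cite{BBG03}, one may study rare trajectories, whose statistics can have phase transitions of their own \cite{LAW07}. For the REM, Garrahan, Manai and Warzel \cite{GMW23} determined this dynamical phase diagram for a walk that jumps between arbitrary configurations. Manai and Warzel \cite{MW25} then showed that the diagram is the same if the spins flip one at a time. The underlying evolution is the parabolic Anderson model on the hypercube, which Avena, G\"un and Hesse \cite{AGH20} studied in a different regime, with a total jump rate of order one.

The purpose of this note is to give a short proof of the main theorem of \cite{MW25}. It uses no information on eigenvalues, eigenfunctions or resolvents.

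\subsection{The random walk and its tilted generator}

Let $\QN := \{-1,1\}^N$, and write $\bt \sim \bs$ if two configurations differ in exactly one spin. The adjacency matrix of this Hamming cube is
$$
(Tf)(\bs) := \sum_{\bt \sim \bs} f(\bt),
$$
and $T - N$ generates the simple random walk $\bo$, in which each spin flips at unit rate. We denote by $|\bs\rangle$ the canonical basis of $\ell^2(\QN)$ and by $|\fs\rangle := 2^{-N/2} \sum_{\bs} |\bs\rangle$ the flat vector, so that $T|\fs\rangle = N |\fs\rangle$. Functions on $\QN$ are also regarded as multiplication operators.

For an energy function $U : \QN \to \mathbb{R}$, the tilted generator and the scaled cumulant generating function (SCGF) are defined as in \cite{MW25}:
\begin{equation}\label{eq:scgf}
W_{\lambda,s} := e^{-s}\, T - N + \lambda U, \qquad
\theta_N(t,\lambda,s) := \frac{1}{Nt} \ln \langle \fs | e^{t W_{\lambda,s}} | \fs \rangle .
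\end{equation}
The matrix element in \eqref{eq:scgf} is the expectation of $\exp\big(\lambda \int_0^t U(\bo(r))\, dr - s K_t\big)$, where the walk starts from the uniform distribution and $K_t$ counts its jumps up to time $t$. The static counterpart of the SCGF is the pressure
\begin{equation}\label{eq:pN}
p_N(\beta) := \frac{1}{N} \ln \frac{1}{2^N} \sum_{\bs \in \QN} e^{\beta U(\bs)} .
\end{equation}

\subsection{Trajectory phase transition for the REM}

In the REM, the $2^N$ values $U(\bs)$ are independent centered Gaussian variables of variance $N$. Their law is denoted by $\mathbb{P}$, and no assumption is made on the joint law for different $N$. It is classical \cite{Der80,OP84,Bov06} that almost surely, for all $\beta \geq 0$,
\begin{equation}\label{eq:pREM}
\lim_{N\to\infty} p_N(\beta) = p_{\mathrm{REM}}(\beta) :=
\begin{cases}
\beta^2/2, & \beta \leq \beta_c := \sqrt{2\ln 2}, \\
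\beta \beta_c - \ln 2, & \beta > \beta_c .
\end{cases}
\end{equation}
For completeness, the standard proof is recalled in the Appendix. The result to be proved in Section~\ref{sec:proof} is the following.

\begin{theorem}[Manai and Warzel {\cite[Thm.~1.1]{MW25}}]\label{thm:main}
For $\mathbb{P}$-almost all realizations of the REM and all $t > 0$, $\lambda \geq 0$, $s \in \mathbb{R}$:
\begin{equation}\label{eq:main}
\lim_{N\to\infty} \theta_N(t,\lambda,s) = \max\left\{ e^{-s},\ t^{-1} p_{\mathrm{REM}}(t\lambda) \right\} - 1 .
\end{equation}
\end{theorem}

We add a few comments on the statement and on its proofs.

Since $U$ and $-U$ have the same law, the sign of $\lambda$ is immaterial. The first term in the maximum describes the active phase. The two branches of $p_{\mathrm{REM}}$ in the second term describe the inactive paramagnetic and the inactive glass phase; see \cite{GMW23,MW25} for a discussion.

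Up to a constant shift, $W_{\lambda,s}$ is the Hamiltonian of the Quantum Random Energy Model (QREM). The upper bound in \cite{MW25}, which is the only earlier proof known to us, rests on a large deviation estimate for the spectral measure of this operator in the flat vector. That estimate combines a bound on the spectrum of a truncated QREM \cite{MW23}, $\ell^1$-bounds on its resolvent, a Schur complement representation of eigenfunctions, and a Taylor expansion on exponentially short energy intervals. We neither use nor reprove it.

Instead, we compare the simple random walk with a stationary walk whose rates are biased by the function $f = 1 + |\lambda U|/a$, with $a$ of order $N^{3/4}$. Both this change of generator and the subsequent use of Jensen's inequality are classical devices, which are credited in Subsection~\ref{sec:local}. The contribution of this note is the observation that, with this choice of $f$, they give a sharp bound.

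\section{Proof of the main result}\label{sec:proof}

In the deterministic statements below, $t, \Gamma > 0$ and $V : \QN \to \mathbb{R}$ are arbitrary, and
$$
H := \Gamma T + V .
$$
All matrix elements of $e^{tH}$ are non-negative, because those of $H + c$ are non-negative for a large constant $c$.

\subsection{Lower bound}

The lower bound and its proof are those of \cite{GMW23} and \cite[Lemma~2.1]{MW25}. We repeat the argument to keep this note self-contained.

\begin{lemma}\label{lem:lower}
With $\overline{V} := 2^{-N} \sum_{\bs} V(\bs)$, one has
\begin{equation}\label{eq:lower}
\langle \fs | e^{tH} | \fs \rangle \geq \max\Big\{ e^{t (\Gamma N + \overline{V})},\ \frac{1}{2^N} \sum_{\bs} e^{tV(\bs)} \Big\} .
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\langle \psi | e^{tH} | \psi \rangle \geq e^{t \langle \psi | H | \psi \rangle}$ for every unit vector $\psi$. The flat vector yields the first bound. For the second, discard the off-diagonal terms in $\langle \fs | e^{tH} | \fs \rangle = 2^{-N} \sum_{\bs,\bt} \langle \bs | e^{tH} | \bt \rangle$ and take $|\psi\rangle = |\bs\rangle$ in each remaining term.
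\end{proof}

\subsection{Upper bound}

The matching upper bound is deterministic as well. It depends on the potential only through the terms in \eqref{eq:lower} and the sums $(T|V|)(\bs) = \sum_{\bt \sim \bs} |V(\bt)|$ over nearest neighbors.

\begin{proposition}\label{prop:upper}
Let $a > 0$ be such that
\begin{equation}\label{eq:hyp}
\Gamma\, (T|V|)(\bs) \leq a^2 \quad \mbox{for all } \bs \in \QN .
\end{equation}
Then
\begin{equation}\label{eq:upper}
\langle \fs | e^{tH} | \fs \rangle \leq \Big( 1 + \frac{a}{\Gamma} \Big)^2 e^{ta} \, \Big( e^{t\Gamma N} + \frac{1}{2^N} \sum_{\bs} e^{tV(\bs)} \Big) .
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:semigroup}. The prefactor in \eqref{eq:upper} is negligible on the exponential scale if $a = o(N)$. For the REM, this is guaranteed by the next lemma.

\begin{lemma}\label{lem:REM}
For $\mathbb{P}$-almost all realizations of the REM and all sufficiently large $N$:
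\begin{equation}\label{eq:neighbors}
\max_{\bs \in \QN} (T|U|)(\bs) \leq 2 N^{3/2} .
\end{equation}
\end{lemma}

\begin{proof}
The left side is the maximum of the $4^N$ sums $\sum_{\bt \sim \bs} \pm\, U(\bt)$, taken over all $\bs$ and all choices of the $N$ signs. Each sum is a centered Gaussian variable of variance $N^2$, and so exceeds $2N^{3/2}$ with probability at most $e^{-2N}$. Hence \eqref{eq:neighbors} fails with probability at most $(4/e^{2})^N$, and the Borel-Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which \eqref{eq:pREM} holds and \eqref{eq:neighbors} holds for all large $N$. Set $\Gamma = e^{-s}$ and $V = \lambda U$, so that $W_{\lambda,s} = H - N$. For large $N$, the condition \eqref{eq:hyp} is satisfied with $a = \sqrt{2\Gamma(1+\lambda)}\, N^{3/4}$. Moreover,
$$
|\overline{V}| \leq \frac{\lambda}{2^N} \sum_{\bs} |U(\bs)| = \frac{\lambda}{N 2^N} \sum_{\bs} (T|U|)(\bs) \leq 2\lambda \sqrt{N} .
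$$
By Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper}, $\langle \fs | e^{tH} | \fs \rangle$ therefore agrees with $\max\{ e^{t\Gamma N}, e^{N p_N(t\lambda)} \}$ up to a factor $\exp(\mathcal{O}(N^{3/4}))$. In other words,
\begin{equation}\label{eq:finiteN}
\theta_N(t,\lambda,s) = \max\left\{ e^{-s},\ t^{-1} p_N(t\lambda) \right\} - 1 + \mathcal{O}(N^{-1/4}) ,
\end{equation}
with an implied constant that depends only on $t$, $\lambda$ and $s$. The claim now follows from \eqref{eq:pREM}.
\end{proof}

The same argument gives \eqref{eq:finiteN} with an error $o(1)$ for any sequence of energy functions, random or not, for which $\max_{\bs} (T|U|)(\bs) = o(N^2)$.

\section{Properties of the semigroup}\label{sec:semigroup}

It remains to prove Proposition~\ref{prop:upper}. We first bound the semigroup in terms of an arbitrary positive function, and then choose that function.

\subsection{A bound in terms of the local energy}\label{sec:local}

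\begin{lemma}\label{lem:local}
Let $f : \QN \to (0,\infty)$, and let $h(\bs) := (Hf)(\bs)/f(\bs)$ be its local energy. Then
\begin{equation}\label{eq:local}
\langle f | e^{tH} | f \rangle \leq \sum_{\bs \in \QN} f(\bs)^2 \, e^{t h(\bs)} .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation with the multiplication operator $f$ gives $f^{-1} H f = L + h$, where
$$
(Lg)(\bs) := \Gamma \sum_{\bt \sim \bs} \frac{f(\bt)}{f(\bs)} \big( g(\bt) - g(\bs) \big)
$$
generates a Markov jump process on $\QN$. Its rates satisfy detailed balance with respect to $\pi := f^2 / \|f\|_2^2$, since $f(\bs)^2 \cdot f(\bt)/f(\bs)$ is symmetric in $\bs$ and $\bt$. Let $E_\pi$ denote the expectation for this process started from $\pi$, so that $\bo(r)$ has law $\pi$ at every time $r$. With $1$ the constant function, we obtain
\begin{align*}
\frac{\langle f | e^{tH} | f \rangle}{\|f\|_2^2}
= \sum_{\bs} \pi(\bs) \big( e^{t(L+h)} 1 \big)(\bs)
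& = E_\pi\Big[ \exp\Big( \int_0^t h(\bo(r))\, dr \Big) \Big] \\
& \leq \frac{1}{t} \int_0^t E_\pi\big[ e^{t h(\bo(r))} \big]\, dr
= \sum_{\bs} \pi(\bs)\, e^{t h(\bs)} .
\end{align*}
The second step is the Feynman-Kac formula for a finite state space (see e.g.\ \cite{KLW21}), and the third is Jensen's inequality for the measure $dr/t$ on $[0,t]$.
\end{proof}

We claim no novelty for the ingredients of this lemma. The conjugation is Doob's transform, also known as the ground state transform \cite{KLW21}. Jensen's inequality in the time variable is the device behind Symanzik's bound on quantum partition functions \cite{Sym65}. For constant $f$, \eqref{eq:local} is the semigroup version of an inequality conjectured by London \cite{Lon66} and proved by Hoffman \cite{Hof67}: the sum of the entries of the $k$th power of a symmetric non-negative matrix is at most the sum of the $k$th powers of its row sums.

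\subsection{Proof of Proposition~\ref{prop:upper}}

A constant $f$ has local energy $\Gamma N + V$, whereas we need the maximum of $\Gamma N$ and $V$ in place of their sum. The remedy is to raise $f$ where $|V|$ is large, which suppresses the hopping term $\Gamma\, Tf/f$ there.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Set
$$
f(\bs) := 1 + \frac{|V(\bs)|}{a}, \qquad m(\bs) := \max\{ \Gamma N, V(\bs) \} .
$$
Every configuration is a neighbor of another one, so \eqref{eq:hyp} implies $|V| \leq a^2/\Gamma$ and hence $1 \leq f \leq 1 + a/\Gamma$. Expanding $Hf$ and bounding its four terms one by one, the second by \eqref{eq:hyp}, we find pointwise on $\QN$:
\begin{equation}\label{eq:key}
Hf = \Gamma N + \frac{\Gamma\, T|V|}{a} + V + \frac{V |V|}{a}
\ \leq\ m + a + |V| + \frac{m |V|}{a} = (m + a) f .
\end{equation}
Since $f \geq 1$ and the matrix elements of $e^{tH}$ are non-negative, Lemma~\ref{lem:local} and \eqref{eq:key} give
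$$
\langle \fs | e^{tH} | \fs \rangle \leq \frac{1}{2^N} \langle f | e^{tH} | f \rangle
\leq \Big( 1 + \frac{a}{\Gamma} \Big)^2 \frac{e^{ta}}{2^N} \sum_{\bs} e^{t m(\bs)} .
$$
Inserting $e^{t m(\bs)} \leq e^{t\Gamma N} + e^{tV(\bs)}$ yields \eqref{eq:upper}.
\end{proof}

The idea that the extreme values of the REM are too isolated to interact with the hopping goes back to \cite{MW20}, and a sum over nearest neighbors related to \eqref{eq:hyp} appears in the resolvent bound \cite[Prop.~3.1]{MW25}. In the proof above, this isolation enters only through the second term in \eqref{eq:key}.

\appendix

\section{The static pressure of the REM}

This appendix recalls the textbook proof of \eqref{eq:pREM}, cf.\ \cite{Bov06}. The functions $p_N$ are convex, $p_{\mathrm{REM}}$ is continuous, and $p_N(0) = 0$. It therefore suffices to prove almost sure convergence for each rational $\beta > 0$.

For any fixed $\beta$ one has $\mathbb{E}\big[e^{N p_N(\beta)}\big] = e^{N\beta^2/2}$. Markov's inequality and the Borel-Cantelli lemma thus give $\limsup_N p_N(\beta) \leq \beta^2/2$ almost surely. If $\beta > \beta_c$, we apply this bound at $\beta_c$ and use $\sum_{\bs} e^{\beta U(\bs)} \leq \big( \sum_{\bs} e^{\beta_c U(\bs)} \big)^{\beta/\beta_c}$ to obtain
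$$
\limsup_{N\to\infty} p_N(\beta) \leq \frac{\beta}{\beta_c} \Big( \frac{\beta_c^2}{2} + \ln 2 \Big) - \ln 2 = \beta\beta_c - \ln 2 .
$$

For the lower bound, fix a rational $x \in (0,\beta_c)$. The number of configurations with $U(\bs) \geq xN$ is binomial, and its mean $\mu_N = 2^N e^{-N x^2/2 + o(N)}$ grows exponentially. By Chebyshev's inequality, this number is smaller than $\mu_N/2$ with probability at most $4/\mu_N$, which is summable. Keeping only these configurations in \eqref{eq:pN} shows that $\liminf_N p_N(\beta) \geq \beta x - x^2/2$ almost surely. The supremum of the right side over all such $x$ is $p_{\mathrm{REM}}(\beta)$. \qed

\end{document}
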